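\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BA}{{\mathbf A}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\title{The Complexity of Extending Means to Higher Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the higher order matrix means obtained by symmetrization cannot be evaluated in polynomial time, to a prescribed number of digits, unless every problem in $\#P$ can be solved in polynomial time. For the geometric means of Ando--Li--Mathias and Bini--Meini--Poloni, evaluation is $\#P$-hard already on positive definite $2\times2$ matrices. Among all symmetric Kubo--Ando means, the arithmetic and harmonic means are the only ones whose extensions escape $\#P$-hardness. On semidefinite matrices the extended logarithmic mean is $NP$-hard even to approximate within an exponential factor.
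\end{abstract}
\maketitle

\section{Introduction}

A mean of $n-1$ variables acts on $n$-tuples by replacing each entry with the mean of the others. When the iterates converge to a constant tuple, the limit defines a mean of $n$ variables. This symmetrization procedure goes back to Aumann \cite{Au} for numbers. Ando, Li and Mathias \cite{ALM} used it to define a geometric mean of several positive definite matrices, the ALM mean, and Petz and Temesi \cite{PT} proposed it for all symmetric means in the theory of Kubo and Ando \cite{KA}. Lawson and Lim \cite{LL} developed a convergence theory in metric spaces and obtained from it logarithmic and arithmetic-geometric operator means of every order. P\'alfia \cite{Pa} then proved convergence for every symmetric mean of matrices; see \cite{HW} and its references for operators. Thus the extensions exist. Apart from the arithmetic and harmonic cases, however, no efficient way of computing them has been found.

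The definition nests $n-2$ limits and has a cost that grows at least like $n!$. Bini, Meini and Poloni \cite{BMP} and Nakamura \cite{Na} introduced a variant, the BMP mean, whose iterations converge faster but whose cost is still factorial; see the survey \cite{JVV}. The closest result to ours is that of Poloni \cite{Po}. He showed by group theory that the known ways of proving permutation invariance, by composing means and taking limits, cannot yield an essentially cheaper construction for $n>4$. This does not exclude a different algorithm for the same means, based for instance on an equation or a variational principle. The Karcher mean has such a description, and gradient descent finds it in a number of steps polynomial in the diameter of the data and the number of digits required \cite{ZS}.

We show that no comparable algorithm exists for the symmetrization means, unless all counting problems in $\#P$ are solvable in polynomial time. Four evaluations of the ALM mean, or of the BMP mean, of $2\times2$ matrices suffice to compute a permanent. For general symmetric means there is a dichotomy: the extensions of the arithmetic and harmonic means are computable in polynomial time, and all others are $\#P$-hard. We know of no earlier hardness result for these extensions. The $BQP$-hardness result in \cite{LWWZ} concerns the geometric mean of two matrices of exponential size, whereas here the matrices are written out and the difficulty comes from the order of the mean.

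Section 2 fixes the extensions and the computational problem. In Section 3 we show that a geometric mean with a distant argument records an explicit weighted sum over the means of all subsets of the other arguments. Section 4 uses this formula twice to prove the first main result, Theorem \ref{T:geo}, on $2\times 2$ matrices.

In Section 5 we derive a recursion for the extension of a general mean at singular matrices. It reduces to a scalar recursion for the partition matrices of Section 6. Section 7 contains the second main result, the dichotomy of Theorem \ref{T:dich}. It covers the logarithmic and arithmetic-geometric means of \cite{LL} on positive definite matrices. Section 8 treats the approximation of the logarithmic mean and ends with what remains open.

\section{Extensions of matrix means}

All means are taken of real symmetric matrices; the hardness results then hold a fortiori for Hermitian ones. A \emph{symmetric mean} is an operation
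$$A\,\sigma B=A^{1/2}f(A^{-1/2}BA^{-1/2})A^{1/2},$$
where the \emph{representing function} $f$ is positive and operator monotone on $(0,\infty)$, with $f(1)=1$ and $f(t)=tf(1/t)$ \cite{KA}. We write $f(0)$ for its limit at $0$. The \emph{adjoint} $A\,\sigma^*B=(A^{-1}\sigma B^{-1})^{-1}$ is the symmetric mean with representing function $1/f(1/t)$. The geometric mean $\#$, with $f(t)=\sqrt t$, is its own adjoint.

\begin{definition}
Put $\sigma_1(A)=A$ and $\sigma_2(A,B)=A\,\sigma B$. Given $\sigma_{n-1}$, the \emph{barycentric operator} on $n$-tuples $\BA$ of positive definite matrices is
$$\beta(\BA)=\bigl(\sigma_{n-1}(\pi_{\ne1}\BA),\ldots,\sigma_{n-1}(\pi_{\ne n}\BA)\bigr),$$
where $\pi_{\ne i}$ deletes the $i$th entry. By \cite[Section 4]{Pa}, for every symmetric mean and every $n\ge3$ the iterates $\beta^m(\BA)$ converge to a constant tuple. Its entry is $\sigma_n(\BA)$.
\end{definition}

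\begin{lemma}\label{L:basic}
Each $\sigma_n$ is symmetric, monotone, positively homogeneous and continuous, and it acts blockwise on direct sums. Furthermore,
\begin{itemize}
\item[(i)] $\sigma_n\circ\beta=\sigma_n$ for $n\geq2$;
\item[(ii)] $V^T\sigma_n(\BA)V\le\sigma_n(V^TA_1V,\ldots,V^TA_nV)$ for injective $V$;
\item[(iii)] $(\sigma^*)_n(\BA)=\sigma_n(A_1^{-1},\ldots,A_n^{-1})^{-1}$;
\item[(iv)] $\sigma\le\tau$ implies $\sigma_n\le\tau_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate from the definition, and continuity follows from monotonicity and homogeneity. The other properties hold for $n=2$ by \cite{KA}. They pass from $\sigma_{n-1}$ to the iterates of $\beta$, and then to the limit.
\end{proof}

For positive semidefinite matrices we set, as usual,
$$\sigma_n(\BA)=\lim_{t\downarrow0}\sigma_n(A_1+tI,\ldots,A_n+tI).$$
The behavior near singular matrices is governed by the scalar functions
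$$p_k(t)=\sigma_k(t,1,\ldots,1).$$

\begin{lemma}\label{L:scalar}
Let $0<t\le1$. Then $t=p_1(t)\le p_2(t)\le\cdots\le1$, and the following hold for every $k$.
\begin{itemize}
\item[(i)] If $f(0)=0$, then $p_k(t)\to0$ as $t\to0$.
\item[(ii)] If $f\le c$, then $p_k(t)\le c^{k-1}t$. If $\sigma\le\#$, then $p_k(t)\le t^{1/k}$.
\item[(iii)] $\sigma_k(1,t,\ldots,t)\ge f(t)^{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x>0$, $k\ge2$ and $y=p_{k-1}(x)$, invariance under $\beta$ gives
\begin{equation}\label{E:p}
p_k(x)=\sigma_k(1,y,\ldots,y)=y\,p_k(1/y).
\end{equation}
Thus $p_k(x)$ lies between $1$ and $p_{k-1}(x)$, and so between $1$ and $p_2(x)=f(x)$.

(i) Take $x=t$ and $k\ge3$. Every entry of $\beta(1,y,\ldots,y)$ is at most $p_{k-1}(y)$. Hence $p_k(t)\le p_{k-1}(p_{k-1}(t))$, and we induct.

(ii) If $f\le c$, then $p_k\le c$, so $p_k\le c\,p_{k-1}$ by \eqref{E:p}. The second assertion follows from Lemma \ref{L:basic}(iv).

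(iii) Take $x=1/t$. Then $p_k(1/y)\ge p_k(t)\ge f(t)$. By \eqref{E:p} and induction, $t\,p_k(1/t)\ge f(t)^{k-1}$.
\end{proof}

\begin{definition}
The \emph{evaluation problem} for a fixed family of means $(\sigma_n)$ has as input rational matrices $A_1,\ldots,A_n$, with numerators and denominators in binary, and an integer $b$ in unary. A valid output is a rational matrix within $2^{-b}$ of $\sigma_n(\BA)$ in operator norm. The problem is \emph{$\#P$-hard} if every function in $\#P$ can be computed in deterministic polynomial time with any oracle that returns valid outputs.
\end{definition}

A polynomial time algorithm for a $\#P$-hard problem would in particular give $P=NP$. We use two standard $\#P$-hard problems: computing the permanent of a $0$--$1$ matrix \cite{V1}, and counting the independent sets of a graph \cite{V2}, \cite{PB}. For an index set $S$ we abbreviate $S\setminus\{i\}$ to $S-i$.

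\section{Means with a distant argument}

Let $A\#_sB=A^{1/2}(A^{-1/2}BA^{-1/2})^sA^{1/2}$. The ALM and BMP means both start from $G_2=\#$ and define $G_k$ as the limit of the iteration
$$A_i\longmapsto G_{k-1}(\pi_{\ne i}\BA)\,\#_{s_k}A_i ,$$
where $s_k=0$ for ALM and $s_k=1/k$ for BMP \cite{ALM}, \cite{BMP}. We write $G$ for either mean. Put $w_k=1$ in the first case and $w_k=k$ in the second, so that
$$w_k(1-s_k)=w_{k-1}\qquad(k\ge2).$$

We identify a point $z=x+y\sqrt{-1}$ of the upper half-plane with the matrix
$$\frac1y\begin{pmatrix}x^2+y^2&x\\x&1\end{pmatrix}.$$
These are the positive definite $2\times2$ matrices of determinant one, and $s\mapsto z\#_sz'$ is the hyperbolic geodesic from $z$ to $z'$. In this section and the next, logarithms are to base $2$. The \emph{height} of $z$ is $h(z)=\log y$. It is concave along geodesics, affine along vertical ones, and $(1/\ln2)$-Lipschitz.

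\begin{lemma}\label{L:G}
The mean $G$ commutes with hyperbolic isometries, is nonexpansive for the sup metric on tuples, and takes its value in every closed convex set containing its arguments. Its height is at least the average height of its arguments, with equality if they lie on a vertical line.
\end{lemma}

\begin{proof}
The corresponding statements hold for $\#_s$, with the weighted average. They pass by induction through each step of the iteration and to the limit, as in \cite[Section 3]{LL}. For the last assertion, note that a step does not decrease the sum of the heights, and preserves it on a vertical line.
\end{proof}

For a family of points $z_i$ and a nonempty index set $S$, put $z_S=G(z_i:i\in S)$ and define the \emph{defect}
$$D(S)=h(z_S)-\frac1{|S|}\sum_{i\in S}h(z_i)\ge0.$$
Singletons have defect zero. For $2\times2$ matrices of determinant one we have $A\#B=(A+B)/\sqrt{\det(A+B)}$. For the points $z_a,z_b$ the determinant here is $|z_a-\bar z_b|^2/(y_ay_b)$. Comparing lower right entries gives
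\begin{equation}\label{E:pair}
D(\{a,b\})=\log\frac{|z_a-\bar z_b|}{y_a+y_b}.
\end{equation}

\begin{proposition}\label{P:far}
Let $U$ and $F$ be disjoint index sets with $|F|=N\ge1$ and $|U|+N=n$, and let $Y\ge1$. Suppose that $|x_i|\le R$ and $y_i\ge1$ for all $i$, and that $y_i\ge Y^n$ for $i\in F$. Then
$$\Bigl|D(U\cup F)-\sum_{\emptyset\ne T\subseteq U}\gamma_{|T|}(n,N)D(T)\Bigr|\le\frac{6nR}{Y},$$
where
$$\gamma_t(n,N)=\frac{w_t}{w_n}\cdot\frac{t!\,N\,(n-t-1)!}{n!}.$$
The coefficients in the sum add up to at most $1$.
\end{proposition}

\begin{proof}
Call a point \emph{high} if $y\ge Y$. By Lemma \ref{L:G}, all means below lie in the convex strip $|x|\le R$, and $z_S$ is high whenever $S$ meets $F$.

Suppose that the arguments of $G$ or $\#_s$ lie in the strip and that all but possibly one are high. Move the others horizontally to the vertical line through that one. Each moves a hyperbolic distance at most $2R/Y$, and so does the mean. Hence the height of the original mean is within $3R/Y$ of the corresponding average of the heights.

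Now let $S$ meet $F$ and have $k\ge2$ elements. Then $z_S$ is the mean of the points $v_i=z_{S-i}\#_{s_k}z_i$, $i\in S$. For each $i$, at least one of $z_{S-i}$ and $z_i$ is high. Also, at most one $v_i$ fails to be high. For ALM this is because at most one $S-i$ misses $F$. For BMP it is because $h(v_i)$ is at least the average height over $S$. Two applications of the preceding paragraph give
$$\Bigl|D(S)-\frac{1-s_k}{k}\sum_{i\in S}D(S-i)\Bigr|\le\frac{6R}Y.$$
Therefore the expectation of $(w_{|S|}/w_n)D(S)$ changes by at most $6R/Y$ when a uniformly random element is deleted from $S$.

Starting from $U\cup F$, delete random elements until the set misses $F$ or is a singleton. Singletons contribute zero. The process stops at a given nonempty $T\subseteq U$ exactly when, in the reversed order of deletion of all $n$ elements, $T$ is the set preceding the first element of $F$. For $|T|=t$ this has probability $t!\,N(n-t-1)!/n!$. Both assertions follow.
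\end{proof}

For the ALM mean and $N=1$ the coefficients are those of the Shapley value in game theory. We put
$$c_k=\gamma_k(n+1,1)=\frac{w_k}{w_{n+1}(n+1)\binom nk}\ge2^{-3n}\qquad(1\le k\le n).$$

\begin{corollary}\label{C:count}
Let $z_1,\ldots,z_n$ have rational coordinates and let $\xi>0$ be rational. Suppose that $\bigl|\log|z_S|-\log\xi\bigr|\ge10n$ for every nonempty $S$. Then
$$\sum_{S:\ |z_S|<\xi}c_{|S|}$$
can be computed to within $6\cdot2^{-10n}$ in polynomial time from two evaluations of $G$.
\end{corollary}

\begin{proof}
We first show that, for rational $\zeta$, one evaluation gives
$$\Phi(\zeta)=\sum_{S\ne\emptyset}c_{|S|}\log\frac{\operatorname{Im}z_S}{|z_S-\zeta|^2}$$
to any prescribed number $b$ of digits. The isometry $g(z)=-\lambda/(z-\zeta)$ satisfies
$$h(g(z))=\log\lambda+\log\frac{\operatorname{Im}z}{|z-\zeta|^2}.$$
Choose powers of two $\lambda,R,Y$, with exponents polynomial in $b$ and the input length, such that $\operatorname{Im}g(z_i)\ge1$, $|g(z_i)|\le R$ and $6(n+1)R/Y\le2^{-b-1}$. Evaluate $G$ at $g(z_1),\ldots,g(z_n),Y^{n+1}\sqrt{-1}$. The lower right entry of the mean lies in $[Y^{-n-1},1]$, so polynomially many digits of it determine the height to the required accuracy.

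Proposition \ref{P:far} now gives $\sum_Sc_{|S|}D(S)$ for the points $g(z_i)$. By symmetry, $\Phi(\zeta)$ is this sum plus the computable quantity
$$\Bigl(\frac1n\sum_ih(g(z_i))-\log\lambda\Bigr)\sum_{k=1}^n\binom nkc_k .$$

Finally,
$$\frac{\Phi(\xi)-\Phi(2\xi)}2=\sum_{S\neq\emptyset}c_{|S|}\log\frac{|z_S-2\xi|}{|z_S-\xi|}.$$
By hypothesis the logarithm is within $5\cdot2^{-10n}$ of $1$ if $|z_S|<\xi$, and of $0$ otherwise. The coefficients add up to at most $1$.
\end{proof}

\section{The geometric mean and the permanent}

To use Corollary \ref{C:count} we need a configuration in which the position of $z_S$ reveals whether $S$ encodes a permutation. Many copies of a distant point will reduce that position, up to a small error, to a sum over the points and pairs of $S$. We begin with the combinatorics.

Let $\Gamma\subseteq\{1,\ldots,q\}^2$ be the support of a $0$--$1$ matrix. We may assume $q\ge2$ and $|\Gamma|\ge q$. Put
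$$U=\Gamma\cup\{(1,0),\ldots,(q,0)\},\qquad B=16q^8,\qquad u=2q.$$
For $a=(i,j)$ let $H_a=0$ if $j=0$, and $H_a=3q^2+j$ otherwise. For distinct $a=(i,j)$ and $a'=(i',j')$ let
$$m(a,a')=\begin{cases}B,&i\ne i',\\ 8q^4\max(j,j')^2,&i=i'.\end{cases}$$
For a set $W$ of such indices define the integers
$$\alpha(W)=\sum_{a\in W}H_a,\qquad Q(W)=\sum_{\{a,a'\}\subseteq W}\bigl(m(a,a')-\max(H_a,H_{a'})\bigr).$$
Since $H_a\le4q^2$, each term of $Q(W)$ lies in $[1,B]$. Let $\alpha_0,Q_0$ be the values of these formulas on $\{(i,0),(i,i):1\le i\le q\}$. Call $W\subseteq U$ \emph{admissible} if $|W|=u$, $\alpha(W)=\alpha_0$ and $Q(W)=Q_0$.

\begin{lemma}\label{L:perm}
The number of admissible sets is the permanent of the matrix.
\end{lemma}

\begin{proof}
Let $|W|=u$ and write $Q(W)=BQ_1+8q^4Q_2-Q_3$. Here $Q_1$ counts the pairs in different rows, $Q_2$ sums $\max(j,j')^2$ over the pairs in a common row, and $Q_3$ sums $\max(H_a,H_{a'})$ over all pairs. There are fewer than $2q^2$ pairs, so $0\le Q_2<2q^4$ and $0\le Q_3<8q^4$. Hence $Q(W)$ determines $Q_1,Q_2,Q_3$.

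If $W$ consists of all $(i,0)$ and the graph of a permutation, then $\alpha,Q_1,Q_2,Q_3$ do not depend on the permutation. So $W$ is admissible.

Conversely, let $W$ be admissible. Then $\alpha(W)$ is $3q^2|W\cap\Gamma|$ plus the sum of the column indices, which is at most $2q^2$. Thus $|W\cap\Gamma|=q$, and $W$ contains every $(i,0)$. The value of $Q_1$ says that exactly $q$ pairs lie in a common row. For $2q$ elements in $q$ rows, this forces two elements in each row. So $W\cap\Gamma$ has one element in each row. Let $j_1\le\cdots\le j_q$ be their columns. Then
$$\alpha(W)=\sum_r(3q^2+j_r),\quad Q_2=\sum_rj_r^2,\quad Q_3=\sum_r(q+r-1)(3q^2+j_r).$$
Therefore $\sum j_r$, $\sum j_r^2$ and $\sum rj_r$ have the same values as when $j_r=r$. It follows that $\sum(j_r-r)^2=0$.
\end{proof}

Choose the following integers, all bounded by a polynomial in $q$:
\begin{gather*}
N=1+100u^3(B+1),\qquad k=N+u,\qquad n=N+|U|,\\
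Z=10n^2(B+1),\qquad L=100n^4.
\end{gather*}
Note that $k\le n$ and that $N$ and $k$ are coprime. To $a=(i,j)\in U$ assign the point $z_a$ with
$$x_a=i\,2^{LB}+2^{8Lq^4j^2},\qquad y_a=2^{LH_a}.$$
Let $F$ index $N$ copies of the point $2^{LZ}\sqrt{-1}$. Finally put
$$\gamma=\gamma_2(k,N)=\frac{w_2}{w_k}\cdot\frac{2N}{k(k-1)(k-2)},\qquad \theta=\frac{NZ+\alpha_0}{k}+\gamma Q_0 .$$
We have $2/n^3\le\gamma\le2/(kN)$.

\begin{lemma}\label{L:gap}
For nonempty $S\subseteq U\cup F$ let $\ell(S)=L^{-1}\log|z_S|$. If $S=W\cup F$ with $W$ admissible, then $|\ell(S)-\theta|\le\gamma/10$. For every other $S$ we have $|\ell(S)-\theta|\ge9\gamma/10$.
\end{lemma}

\begin{proof}
For $|W|=u$ we have
\begin{equation}\label{E:Qsmall}
0\le\gamma Q(W)\le\frac{u^2B}{kN}\le\frac1{100k}.
\end{equation}
Since $\alpha_0\le4q^3$, it follows that $0\le\theta-NZ/k\le1$.

Put $R=2^{L(B+1)}$ and $Y=2^{LZ/n}$, so that $R/Y\le2^{-L}$. The points indexed by $U$ lie in the convex half-disc $|z|\le R$ and have nonnegative height. Hence for nonempty $T\subseteq U$,
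\begin{equation}\label{E:Dbound}
\ell(T)\le B+1<\theta-1,\qquad 0\le D(T)\le L(B+1).
\end{equation}
This settles the sets that miss $F$.

Suppose that $S$ contains $r\ge1$ elements of $F$, and let $W=S\cap U$. The point $z_S$ satisfies $|x|\le R$ and $y\ge Y$, so $\log|z_S|$ is within $R/Y$ of $h(z_S)$. By Proposition \ref{P:far}, with an error of at most $2^{-L}$,
\begin{equation}\label{E:ell}
\ell(S)\approx\frac{rZ}{|S|}+\frac{\alpha(W)}{|S|}+\frac1L\sum_{\emptyset\ne T\subseteq W}\gamma_{|T|}(|S|,r)D(T).
\end{equation}
The last two terms together lie in $[0,2B+1]$. If $r/|S|\ne N/k$, then the first term differs from $NZ/k$ by at least $Z/n^2=10(B+1)$, and so $|\ell(S)-\theta|\ge1$.

If $r/|S|=N/k$, then coprimality gives $r=N$ and $|W|=u$. For distinct $a,a'\in U$, the choice of coordinates gives
$$\tfrac12\le\frac{|z_a-\bar z_{a'}|}{2^{Lm(a,a')}}\le q+1,\qquad 1\le\frac{y_a+y_{a'}}{2^{L\max(H_a,H_{a'})}}\le2.$$
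By \eqref{E:pair}, $D(\{a,a'\})$ is within $q$ of $L(m(a,a')-\max(H_a,H_{a'}))$. So the pairs contribute $\gamma Q(W)$ to \eqref{E:ell}, with an error of at most $2q^3\gamma/L\le\gamma/100$.

To bound the larger subsets, put $a_t=\binom ut\gamma_t(k,N)$. For $2\le t<u$,
$$\frac{a_{t+1}}{a_t}=\frac{w_{t+1}}{w_t}\cdot\frac{u-t}{k-t-1}\le\frac{2u}N\le\frac12.$$
Thus $\sum_{t\ge3}a_t\le4ua_2/N\le2u^3\gamma/N$. By \eqref{E:Dbound}, the subsets with at least three elements contribute at most $\gamma/50$. Since $2^{-L}\le\gamma/100$, we find that $\ell(S)-\theta$ is within $\gamma/10$ of
$$\frac{\alpha(W)-\alpha_0}k+\gamma\,(Q(W)-Q_0).$$
This vanishes if $W$ is admissible. Otherwise its absolute value is at least $\gamma$, by integrality and \eqref{E:Qsmall}.
\end{proof}

\begin{theorem}\label{T:geo}
The evaluation problems for the ALM mean and the BMP mean are $\#P$-hard, even when restricted to positive definite $2\times2$ matrices of determinant one.
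\end{theorem}

\begin{proof}
The points above, and the numbers $\xi_\pm=2^{\lfloor L(\theta\pm\gamma/2)\rfloor}$, can be written down in time polynomial in $q$. By Lemma \ref{L:gap}, every nonempty $S$ satisfies
$$\bigl|\log|z_S|-\log\xi_\pm\bigr|\ge\tfrac25\gamma L-1\ge10n.$$
Moreover, $\xi_-<|z_S|<\xi_+$ exactly when $S=W\cup F$ with $W$ admissible, and all these sets have $k$ elements. Apply Corollary \ref{C:count} to $\xi_+$ and $\xi_-$ and subtract. By Lemma \ref{L:perm} we obtain $c_k$ times the permanent, with an error of at most $12\cdot2^{-10n}<c_k/2$. Division by $c_k$ and rounding give the permanent.
\end{proof}

\section{Singular arguments}

For a general symmetric mean we have no hyperbolic geometry, and singular matrices take the place of distant points. Recall from \cite{AT} that the \emph{shorted operator} $A/E$ of a positive semidefinite $A$ to a subspace $E$ is given by
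$$\langle(A/E)x,x\rangle=\min\{\langle Ay,y\rangle:y-x\in E^\perp\}.$$
It is the largest positive semidefinite matrix below $A$ with range in $E$.

Let $0\le A_1,\ldots,A_n\le I$ act on $\R^d$, and let $Q_i$ be the orthogonal projection onto $\ker A_i$. For nonempty $S$ let $E_S$ be the intersection of the ranges of the $A_i$, $i\in S$, and let $P_S$ be the orthogonal projection onto it. Choose $K\ge\max(n,2)$ so that all nonzero eigenvalues of the $A_i$ and of the sums $\sum_{i\in S}Q_i$ are at least $1/K$. Define $N_{\{i\}}=A_i$ and, for $|S|\geq 2$,
\begin{equation}\label{E:rec}
N_S=\sigma_{|S|}\bigl(N_{S-i}/E_S:i\in S\bigr).
\end{equation}
The mean here is formed on $E_S$ and extended by zero. By induction its arguments, and $N_S$ itself, lie between $K^{-1}P_S$ and $P_S$, so they are positive definite on $E_S$.

The point of the next estimate is that the exponent $1/2$ does not deteriorate with the order.

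\begin{proposition}\label{P:sing}
For $0<t\le1$ let $M_S=\sigma_{|S|}(A_i+tQ_i:i\in S)$. Then
$$N_S\le M_S\le N_S+K^{8|S|}\,p_n(t)^{1/2}I.$$
\end{proposition}

\begin{proof}
Put $\eta=p_n(t)^{1/2}\ge t$. We induct on $k=|S|$, the case $k=1$ being clear. Let $k\ge2$ and $E=E_S$, and regard $C_i=N_{S-i}/E$ as an operator on $E$. By Lemma \ref{L:basic}(i), $M_S=\sigma_k(M_{S-i}:i\in S)$. For $s>0$ we have $M_{S-i}+sI\ge C_i\oplus sI$. Taking means and letting $s\to0$ gives the lower bound.

We next bound $M_S$ on $E^\perp$. For $j\in S$ put $R_j=Q_j(\sum_{i\in S}Q_i)^+$, where $+$ denotes the Moore--Penrose inverse. Then $\|R_j\|\le K$, and each $w\in E^\perp$ is the sum of the vectors $R_jw\in\ker A_j$. A unit vector $v\in\ker A_j$ satisfies $\langle M_Sv,v\rangle\le p_k(t)\le\eta^2$, by Lemma \ref{L:basic}(ii). Hence
\begin{equation}\label{E:perp}
\|M_S^{1/2}w\|\le K^2\eta\|w\|\qquad(w\in E^\perp).
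\end{equation}

We now construct one linear map that realizes all the shorted operators $C_i$. For $v\in E$ and $i\in S$, let $x_i$ minimize $\langle N_{S-i}x,x\rangle$ over the $x\in E_{S-i}$ with $P_Sx=v$. The minimizer is unique and linear in $v$, and the minimum is $\langle C_iv,v\rangle\le\|v\|^2$. Thus $\|x_i-v\|\le\|x_i\|\le\sqrt K\|v\|$. Define $V:E\to\R^d$ by
$$Vv=v+\sum_{i\in S}R_i(x_i-v).$$
Then $P_SVv=v$ and $\|V\|\le1+K^{5/2}\le K^3$. The projection $P_{S-i}$ annihilates $\ker A_j$ for $j\in S-i$, so
$$P_{S-i}Vv=v+P_{S-i}R_i(x_i-v)=v+P_{S-i}(x_i-v)=x_i.$$
Consequently $V^TN_{S-i}V=C_i$ for every $i\in S$.

With $\delta=K^{8(k-1)}\eta$, the inductive hypothesis gives
$$V^TM_{S-i}V\le C_i+\delta K^6I\le(1+\delta K^7)C_i.$$
By Lemma \ref{L:basic}(ii), $V^TM_SV\le(1+\delta K^7)N_S$ on $E$. Let $x$ be a unit vector and $v=P_Sx$. Then $x-Vv$ lies in $E^\perp$ and has norm at most $K^4$. By \eqref{E:perp},
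$$\|M_S^{1/2}x\|\le\|M_S^{1/2}Vv\|+K^6\eta.$$
The left side is at most $1$, and therefore
$$\langle M_Sx,x\rangle\le\langle M_SVv,Vv\rangle+2K^6\eta\le\langle N_Sx,x\rangle+\delta K^7+2K^6\eta.$$
The last two terms add up to at most $K^{8k}\eta$.
\end{proof}

\begin{corollary}\label{C:sing}
{\rm(i)} If $f(0)=0$, then the means $N_S=\sigma_{|S|}(A_i:i\in S)$ of positive semidefinite matrices satisfy the recursion \eqref{E:rec}.

{\rm(ii)} If $f$ is bounded or $\sigma\le\#$, then $f(0)=0$, and evaluation on positive semidefinite matrices reduces in polynomial time to evaluation on equally many positive definite matrices.
\end{corollary}

\begin{proof}
By homogeneity we may assume $A_i\le I$.

(i) By monotonicity $M_S$ tends to $\sigma_{|S|}(A_i:i\in S)$ as $t\to0$. Apply Proposition \ref{P:sing} and Lemma \ref{L:scalar}(i).

(ii) By Lemma \ref{L:scalar}(ii), $p_n(t)\le c^nt^{1/n}$ for a constant $c$; in particular $f(0)=0$. The $Q_i$ are rational and computable in polynomial time. Let $\Delta$ be a common denominator of all entries of the $A_i$ and $Q_i$. If $X$ is some $A_i$ or some $\sum_{i\in S}Q_i$, then the nonzero eigenvalues of $\Delta X$ are at most $n\Delta$, and their product is a positive integer. So we may take $K=(2n\Delta)^d$. A rational $t$ with polynomially many digits then makes the error in Proposition \ref{P:sing} smaller than $2^{-b-1}$.
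\end{proof}

\section{Partition matrices}

\begin{definition}
Let $\Pi$ be a partition of a finite set $\Omega$, and let $r$ assign a positive number to each block. The associated \emph{partition matrix} on $\R^\Omega$ is
$$[\Pi,r]=\sum_{B\in\Pi}\frac{\one_B\one_B^T}{r(B)},$$
where $\one_B$ is the indicator vector of $B$. We extend $r$ additively to unions of blocks.
\end{definition}

Given partitions $\Pi_i$, let $\Pi_S$ be the finest partition that is coarser than every $\Pi_i$, $i\in S$.

\begin{lemma}\label{L:part}
Suppose that $f(0)=0$ and let $\tau=\sigma^*$. The $\sigma$-mean of the matrices $[\Pi_i,r_i]$, $i\in S$, is $[\Pi_S,r_S]$, where $r_{\{i\}}=r_i$ and, for $|S|\ge2$,
$$r_S(B)=\tau_{|S|}\bigl(r_{S-i}(B):i\in S\bigr)\qquad(B\in\Pi_S).$$
\end{lemma}

\begin{proof}
The space $E_S$ consists of the vectors that are constant on the blocks of $\Pi_S$. The quadratic form of $[\Pi,r]$ is $\sum_By(B)^2/r(B)$, where $y(B)=\langle y,\one_B\rangle$. Shorting to $E_S$ minimizes it with the sums over the blocks of $\Pi_S$ prescribed. By the Cauchy--Schwarz inequality,
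$$[\Pi_{S-i},r_{S-i}]/E_S=[\Pi_S,r_{S-i}].$$
On $E_S$ these matrices have the common orthogonal eigenbasis $\one_B$, $B\in\Pi_S$, with eigenvalues $|B|/r_{S-i}(B)$. The result follows by induction from Corollary \ref{C:sing}(i) and Lemma \ref{L:basic}(iii).
\end{proof}

We shall solve this recursion to second order, using an expansion that is uniform in the number of variables.

\begin{lemma}\label{L:taylor}
Let $\tau$ be a symmetric mean with representing function $g$, and let $\kappa=-2g''(1)$. Then $\kappa>0$ unless $\tau$ is the arithmetic mean. There are constants $\ve_0,C>0$, depending only on $\tau$, such that if $|u_1|,\ldots,|u_k|\le\ve\le\ve_0$ and $1+v=\tau_k(1+u_1,\ldots,1+u_k)$, then
$$\Bigl|v-\kappa v^2-\frac1k\sum_i(u_i-\kappa u_i^2)\Bigr|\le C\ve^3.$$
\end{lemma}

\begin{proof}
By \cite{KA}, $g$ is the sum of an affine function and a positive mixture of the functions $t/(t+\lambda)$, $\lambda>0$. These have negative second derivative. So $\kappa>0$ unless $g$ is affine, in which case symmetry gives $g(t)=(1+t)/2$.

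The function $\tau_2(1+s,1-s)$ is even and analytic near $0$, and differentiation gives
\begin{equation}\label{E:kappa}
\tau_2(1+s,1-s)=1-\kappa s^2+O(s^4).
\end{equation}
Let $k=2$, $m=(u_1+u_2)/2$ and $\delta=(u_1-u_2)/2$. By homogeneity, $v=m-\kappa\delta^2+O(\ve\delta^2)$. For $\phi_\lambda(x)=x-\lambda x^2$ and $|\lambda-\kappa|\le1$ it follows that
$$\phi_\lambda(v)-\tfrac12\bigl(\phi_\lambda(u_1)+\phi_\lambda(u_2)\bigr)=(\lambda-\kappa)\delta^2+O(\ve\delta^2).$$
For suitable $C$ and $\ve_0$ this is nonnegative when $\lambda=\kappa+C\ve$ and nonpositive when $\lambda=\kappa-C\ve$.

Both inequalities extend to all $k$. Indeed, if one of them holds for $k-1$ variables, then $\sum_i\phi_\lambda(u_i)$ is monotone along the barycentric iteration in $k$ variables, which stays in $|u_i|\le\ve$, and we pass to the limit. The two inequalities give the assertion, since $|v^2-\frac1k\sum u_i^2|\le\ve^2$.
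\end{proof}

\section{A dichotomy for symmetric means}

The last step of the next proof, which adds indices and solves a linear system, is familiar from hardness proofs for the Shapley value; see \cite{ALPS}, \cite{Sk}.

\begin{proposition}\label{P:hard}
If $f(0)=0$ and $\sigma$ is not the harmonic mean, then evaluation of $(\sigma_n)$ on positive semidefinite matrices is $\#P$-hard.
\end{proposition}

\begin{proof}
The mean $\tau=\sigma^*$ is not arithmetic, so its constant $\kappa$ is positive. Consider a graph on the vertices $1,\ldots,m$, and let $I_j$ be the number of its independent sets of size $j$. Let $\Omega$ consist of the edges and two further points $\omega_+,\omega_-$. Fix $M$ with $m\le M<2m$. Define partitions $\Pi_0,\ldots,\Pi_M$ as follows, all unlisted blocks being singletons.
\begin{itemize}
\item[(a)] $\Pi_0$ has only singletons.
\item[(b)] For $1\le i\le m$, $\Pi_i$ has the blocks $\{\omega_+\}\cup\{e:\min e=i\}$ and $\{\omega_-\}\cup\{e:\max e=i\}$.
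\item[(c)] For $m<i\le M$, $\Pi_i$ has the block $\{\omega_+,\omega_-\}$.
\end{itemize}
Then $\Pi_S$ separates $\omega_+$ from $\omega_-$ if and only if $S\setminus\{0\}$ is an independent set of the graph.

Let $\ve\le\min(\ve_0,m^{-2},1/2)$ be a positive rational. Let $\rho$ be the measure on $\Omega$ with mass $1$ at $\omega_\pm$ and mass $\ve$ at each edge, so that $\rho(\Omega)\le3$. Put $\chi=\one_{\{\omega_+\}}-\one_{\{\omega_-\}}$. We take $A_i=[\Pi_i,r_i]$, where $r_0=(1+\ve\chi)\rho$ and $r_i=\rho$ for $i\ge1$.

Let $u_S$ be the function equal to $r_S(B)/\rho(B)-1$ on each $B\in\Pi_S$. Let $\E_S$ be the operator that averages over the blocks of $\Pi_S$ with respect to $\rho$. For $|S|=k\ge2$, Lemma \ref{L:part} says that, pointwise on $\Omega$,
$$1+u_S=\tau_k\bigl(1+\E_Su_{S-i}:i\in S\bigr).$$
Thus $|u_S|\le\ve$, and $u_S=0$ if $0\notin S$. In what follows the implied constants depend only on $\sigma$. By Lemma \ref{L:taylor}, $u_S$ is the average of the $\E_Su_{S-i}$ up to $O(\ve^2)$. Induction from $u_{\{0\}}=\ve\chi$ gives
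$$u_S=\frac\ve k\,\E_S\chi+O(k\ve^2)\qquad(0\in S).$$
Insert this in the quadratic terms of Lemma \ref{L:taylor} and integrate. Since $\frac1{k^2}-\frac1{k(k-1)}=-\frac1{k^2(k-1)}$, we obtain, for $0\in S$ and $k\ge2$,
$$\int u_S\,d\rho-\frac1k\sum_{i\in S}\int u_{S-i}\,d\rho
=-\frac{\kappa\ve^2}{k^2(k-1)}\int(\E_S\chi)^2d\rho+O(m\ve^3).$$
For $0\notin S$ the left side is zero. If $\omega_+$ and $\omega_-$ lie in one block of $\Pi_S$, then $\E_S\chi=0$. If they lie in different blocks $B_+,B_-$, then
$$\int(\E_S\chi)^2d\rho=\frac1{\rho(B_+)}+\frac1{\rho(B_-)}=2+O(m^2\ve).$$

Average over all $k$-element subsets of $J=\{0,\ldots,M\}$, and sum over $k=2,\ldots,M+1$. The left side telescopes, and $\int u_S\,d\rho=0$ for singletons. Writing $k=j+1$ and using $(j+1)\binom{M+1}{j+1}=(M+1)\binom Mj$, we get
\begin{equation}\label{E:Psi}
r_J(\Omega)-\rho(\Omega)=-\frac{2\kappa\ve^2}{M+1}\,\Psi(M)+O(m^2\ve^3),
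\end{equation}
where
$$\Psi(M)=\sum_{j=1}^m\frac{I_j}{j(j+1)\binom Mj}\in[0,1].$$

The numbers $r_J(B)$, $B\in\Pi_J$, are bounded and are reciprocals of entries of $\sigma_{M+1}(A_0,\ldots,A_M)$. One evaluation to accuracy $\ve^4$ therefore gives the left side of \eqref{E:Psi} up to $O(\ve^3)$. By \eqref{E:kappa} with $s=\ve$, an evaluation of $\sigma_2$ on the scalars $(1\pm\ve)^{-1}$ gives $\kappa$ up to $O(\ve^2)$. Thus we know $\Psi(M)$ up to $O(m^3\ve)$. Now $((M+1)!)^2\Psi(M)$ is an integer. With $\ve=2^{-cm^2}$ for a large constant integer $c$, rounding gives $\Psi(M)$ exactly.

We do this for $M=m,\ldots,2m-1$. The function $M(M-1)\cdots(M-m+1)/\binom Mj$ is a polynomial in $M$ of degree exactly $m-j$. For $1\le j\le m$ these polynomials form a basis of the polynomials of degree less than $m$. So the $m$ linear equations for $I_1,\ldots,I_m$ are nonsingular, and solving them counts the independent sets.
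\end{proof}

\begin{theorem}\label{T:dich}
Let $\sigma$ be a symmetric mean with representing function $f$.
\begin{itemize}
\item[(i)] If $\sigma$ is the arithmetic or harmonic mean, then $(\sigma_n)$ can be evaluated on positive semidefinite matrices in polynomial time.
\item[(ii)] For every other $\sigma$, this evaluation problem is $\#P$-hard.
\item[(iii)] In case {\rm(ii)} the problem remains $\#P$-hard on positive definite matrices if $\sigma\le\#$, or $\sigma\ge\#$, or $f$ is bounded, or $f(0)>0$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) The extensions are $\frac1n\sum A_i$ and $n\bigl(P(\sum A_i^+)P\bigr)^+$, where $P$ is the orthogonal projection onto the intersection of the ranges. Both can be computed by rational linear algebra.

(iii) If $\sigma\le\#$ or $f$ is bounded, combine Proposition \ref{P:hard} with Corollary \ref{C:sing}(ii). If $\sigma\ge\#$ or $f(0)>0$, then $\sigma^*$ falls under one of these two cases and is not harmonic. By Lemma \ref{L:basic}(iii), evaluation of $\sigma^*$ on positive definite matrices reduces to that of $\sigma$. The inversions cost only polynomially many digits, since the spectrum of a mean lies between the extreme eigenvalues of its arguments.

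(ii) If $f(0)=0$, use Proposition \ref{P:hard}. Otherwise use (iii).
\end{proof}

The iterated means extended in \cite[Section 11]{LL} are all comparable with the geometric mean. Hence we have the following.

\begin{corollary}
Evaluation of the extended logarithmic, arithmetic-geometric and harmonic-geometric means is $\#P$-hard on positive definite matrices.
\end{corollary}

\begin{remark}
For a graph on $m$ vertices the reduction uses means of at most $2m$ matrices, and it determines the largest size of an independent set. Under the exponential time hypothesis that size cannot be found in time $2^{o(m)}$ \cite{IPZ}. Under the same hypothesis, therefore, the problems in Theorem \ref{T:dich}(ii) and (iii) have no algorithm whose running time is $2^{o(n)}$ times a polynomial in the input length.
\end{remark}

\section{Approximating the logarithmic mean}

The preceding reductions use many digits of the mean. For the logarithmic mean of semidefinite matrices, even the order of magnitude is hard to find. Its representing function $f(t)=(t-1)/\ln t$ satisfies
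\begin{equation}\label{E:log}
f(0)=0,\qquad f(t)\ge\frac1{1+\ln(1/t)}\quad(0<t\le1).
\end{equation}
The same holds for the arithmetic-geometric mean, which dominates the logarithmic mean and also has $f(0)=0$. For such means the recursion of Lemma \ref{L:part} behaves like a minimum.

\begin{theorem}\label{T:log}
Let $\sigma$ be a symmetric mean satisfying \eqref{E:log}. Given rational positive semidefinite matrices whose mean is a positive multiple of $\one\one^T$, and an integer $b$ in unary, it is $NP$-hard to approximate that multiple within a factor $2^b$.
\end{theorem}

\begin{proof}
We reduce from satisfiability. Consider a formula with variables $x_1,\ldots,x_m$ and clauses $c_1,\ldots,c_l$. Let $J$ consist of $0$ and the $2m$ literals, and put $n=|J|$. Let
$$\Omega=\{\omega,v_1,\ldots,v_m,c_1,\ldots,c_l\},\qquad d=|\Omega|.$$
Apart from singletons, $\Pi_0$ has the block $\{c_1,\ldots,c_l\}$, $\Pi_{x_j}$ has the block $\{\omega,v_j\}$, and $\Pi_{\neg x_j}$ has the block $\{v_j,c_1\}$. Then $\Pi_J=\{\Omega\}$.

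We say that $0$ \emph{owns} $\omega$, that a literal owns the clauses containing it, and that every index owns all the $v_j$. For a large integer $T$, let $r_i$ give mass $1$ to the points owned by $i$ and mass $T$ to the others. By Lemma \ref{L:part} the mean of the matrices $[\Pi_i,r_i]$ is $\one\one^T/r_J(\Omega)$.

Define \emph{good} pairs $(S,B)$, with $B\in\Pi_S$, recursively. The pair $(\{i\},B)$ is good if $i$ owns all of $B$. For $|S|\ge2$, the pair $(S,B)$ is good if there is an $i\in S$ such that $(S-i,B')$ is good for every block $B'\subseteq B$ of $\Pi_{S-i}$. Two facts follow at once by induction. If $(S,B)$ is good, then each point of $B$ has an owner in $S$. If one member of $S$ owns all of $B$, then $(S,B)$ is good.

We claim that $(J,\Omega)$ is good if and only if the formula is satisfiable. Given a satisfying assignment, delete the false literals one at a time. The partition has a single block until the last deletion, after which it has two. The block of $\omega$ is owned by $0$, so it is good. For the block of $c_1$, delete $0$. Each resulting piece consists of one clause and possibly some $v_j$, so it is owned by a true literal. Thus $(J,\Omega)$ is good.

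Conversely, suppose $(J,\Omega)$ is good. Among the good pairs $(S,B)$ with $\omega,c_1\in B$, choose one with $S$ minimal. No single $\Pi_i$ joins $\omega$ to $c_1$, so $|S|\ge2$. Let $S'=S-i$ be as in the definition of goodness. The block of $\omega$ in $\Pi_{S'}$ is good, so $0\in S'$. By minimality $\Pi_{S'}$ separates $\omega$ from $c_1$, so $S'$ contains no pair of complementary literals. The block of $c_1$ contains all the clauses and is good, so every clause contains a literal of $S'$. This proves the claim.

It remains to compare goodness with $r_S$. By induction $|B|\le r_S(B)\le|B|T$, so all arguments of $\tau_k$ in Lemma \ref{L:part} lie in $[1,dT]$. Put $\Lambda=1+\ln(dT)$. For such arguments, Lemma \ref{L:scalar}(iii) and \eqref{E:log} give
$$\min_ia_i\le\tau_k(a_1,\ldots,a_k)=\sigma_k(a_1^{-1},\ldots,a_k^{-1})^{-1}\le\Lambda^{k-1}\min_ia_i .$$
By induction, $r_S(B)\le|B|\Lambda^{|S|^2}$ for good pairs and $r_S(B)\ge T$ for all other pairs. Take $T=2^L$. Since $\log\Lambda$ grows only logarithmically in $L$, some $L$ polynomial in $n,d,b$ satisfies $T>4^bd\Lambda^{n^2}$. An approximation of $1/r_J(\Omega)$ within a factor $2^b$ then decides satisfiability.
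\end{proof}

We close with the limits of these results. The positive definite matrices in Theorems \ref{T:geo} and \ref{T:dich} have exponentially large condition numbers, and their means are required to exponentially small error. Theorem \ref{T:log} needs little accuracy but uses exactly singular matrices. We do not know whether the ALM mean remains $\#P$-hard for matrices of bounded condition number, or whether in general it can be found to within a fixed distance in the Thompson metric in polynomial time.

\end{document}
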